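\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
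\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}

\begin{document}
\title{\bf Small Cohen-Macaulay modules over non-Abelian extensions: a converse to Roberts's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S$ be a Cohen-Macaulay local UFD containing $\CC$, and let $R$ be its integral closure in a finite extension of its quotient field with Galois group $G$. By a theorem of Roberts, $R$ is Cohen-Macaulay when $G$ is Abelian. We prove a strong converse. For every non-Abelian transitive permutation group $G$ there is such an extension, with $S$ a three-dimensional complete intersection, for which $R$ has no small Cohen-Macaulay module of any rank. In particular this happens for a cubic extension. Over $\CC[[x,y,z]]$ it happens for $G\times\ZZ/N$ whenever $G$ is non-Abelian with two generators and $N$ is large. Over an unramified regular local ring of mixed characteristic two, it happens for a tower of square roots.
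\end{abstract}

\section{Introduction}
Hochster's conjecture \cite{Ho} that complete local domains have small Cohen-Macaulay (CM) modules is a statement about the integral closure $R$ of a regular local ring $S$ in a finite extension of its quotient field. One can therefore study it one Galois group at a time. The basic result is that of Roberts \cite{RO}: if the group is Abelian of order invertible in $S$, then $R$ is itself Cohen-Macaulay. Once the roots of unity are present, all that is needed of $S$ is that it be Cohen-Macaulay and factorial, see \ref{roberts}.

There are two hypotheses on the group that one could hope to drop by asking only for a module. The hypothesis on its order is studied by Katz \cite{KA}, Sridhar \cite{Sr} and Katz and Sridhar \cite{KS}, who construct small CM modules over various radical extensions in mixed characteristic. This paper is about the hypothesis that the group be Abelian.

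The conjecture is now known to fail in characteristic zero. Anghel \cite{An1} showed that the cone over a smooth polarized surface has no graded small CM module if the signature exceeds the degree. Chen \cite{Ch} proposed a local counterexample of this kind, another is given in \cite{OAI}, and \cite{An2} treats every dimension at least three. The criteria in these papers are inequalities between Chern numbers of a smooth variety. They do not say for which groups the conjecture survives. We answer this question completely over Cohen-Macaulay factorial rings containing $\CC$.

Say that a finite extension $K/L$ \emph{has group} $G$ if $G$ is the Galois group of its Galois closure, as a permutation group on the embeddings of $K$. Galois extensions correspond to regular permutation groups. We prove the following.

\begin{Theorem*}\noindent{\bf \ref{main}.}
Let $G$ be a finite transitive permutation group.
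\begin{enumerate}
\item Let $S$ range over the Cohen-Macaulay local UFDs containing $\CC$, and $R$ over their integral closures in field extensions with group $G$. The following are equivalent.
\begin{enumerate}
\item $G$ is Abelian.
\item Every such $R$ is Cohen-Macaulay.
\item Every such $R$ admits a small CM module.
\item $R$ admits a small CM module whenever $S$ is in addition an excellent complete intersection of dimension three.
\end{enumerate}
\item Suppose $G$ is non-Abelian and generated by two elements. For every sufficiently large $N$ there is a Galois extension of $\Frac\CC[[x,y,z]]$ with Galois group $G\times\ZZ/N$ in which the integral closure of $\CC[[x,y,z]]$ admits no small CM module.
\end{enumerate}
\end{Theorem*}

By (1), the least degree in which small CM modules can fail to exist over such a base is exactly three. By (2), Hochster's conjecture fails over a regular base for metacyclic groups, for groups of odd square free order, and for the groups $Q_8\times\ZZ/N$ with $N$ odd and large, all of whose subgroups are normal. In \ref{mixed} we return to the setting of \cite{Sr}, and find a tower of square roots over an unramified regular local ring of mixed characteristic two with no small CM module. In \ref{charp} we show that (2) is false in positive characteristic. We do not determine when the factor $\ZZ/N$ can be removed from (2).

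Our rings come from a non-Abelian cover of $\PP^1$ with three branch points. We pull it back along the pencil spanned by $x^d-y^d$ and $y^d-z^d$, whose three singular members consist of $3d$ lines, and then adjoin one radical. A small CM module would give a parabolic bundle on the blown-up plane. Bogomolov's inequality for this bundle involves, at each multiple point of the arrangement, the variance of a random splitting type on $\PP^1$. The key result is \ref{variance}: at a point on $k$ lines this variance is essentially at most $k/12$, and non-Abelian monodromy at a triple point lowers it by a constant independent of the rank. There are $d^2$ triple points and the remaining terms are linear in $d$, so the inequality fails for large $d$.

The use of Bogomolov's inequality and of variances against small CM modules is due to Anghel \cite{An1,An2}, following a remark of Beauville on Ulrich bundles. Our passage from modules to sheaves adapts the elementary transformations of \cite{CS,Ch,OAI}. Parabolic bundles on blown-up line arrangements were used by Panov \cite{Pa}.

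Section 2 collects the tools. Section 3 proves the criterion \ref{criterion} for non-existence. Section 4 constructs the factorial base rings and completes the proof of \ref{main}.

\section{Preliminaries}
All rings are commutative and Noetherian, and varieties are over $\CC$ unless we say otherwise.

\begin{conv}\label{conv1}\leavevmode
\begin{itemize}
\item A \textbf{small CM module} over a local ring $R$ is a nonzero finite module of depth $\dim R$. Over a semilocal ring we require this at each maximal ideal. Such a module remains small CM after completion.
\item For a coherent sheaf $V$ on a surface and a real divisor class $\xi$, we put $\ch_2(V(\xi))=\ch_2(V)+c_1(V)\cdot\xi+\frac12\rk(V)\,\xi^2$. On $\PP^2$ we identify $\xi$ with its degree.
\item \textbf{The slopes} of a torsion free sheaf are those of its Harder-Narasimhan factors, each repeated according to its rank. The ratio $\deg V/\rk V$ is written $\mu(V)$.
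\item We write $\{a\}$ for the fractional part of $a$, $a_+$ for $\max(a,0)$, and $\EE$ for expectation.
\end{itemize}
\end{conv}

\begin{rem}\label{roberts}
We recall Roberts's argument. Let $S$ be a UFD containing $\CC$ and $R$ its integral closure in an Abelian extension. Then $R$ is the direct sum of its eigenspaces. These are reflexive $S$-modules of rank one, hence free. So $R$ is Cohen-Macaulay if $S$ is.
\end{rem}

\begin{conv}\label{stacks}
Let $X$ be $\PP^1$, or the blow-up of $\PP^2$ at finitely many distinct points. In the second case $H$ is the pullback of a line, and degrees and slopes are taken with respect to $H$. Let $\Delta=\sum D_i$ be a simple normal crossing divisor on $X$, and choose integers $n_i\ge1$. Let $c:\sX\to X$ be the corresponding root stack, so that $c^*D_i=n_i\sD_i$. Vector bundles on $\sX$ are the same as locally Abelian parabolic bundles with weights in $\frac1{n_i}\ZZ$ along $D_i$, see \cite{IS}. For such a bundle $V$ and a real divisor $w=\sum w_iD_i$, set
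\[V_w:=c_*\Big(V\big(\textstyle\sum\lfloor n_iw_i\rfloor\sD_i\big)\Big).\]
This is a vector bundle on $X$. It is exact in $V$, increases with $w$, and satisfies $V_{w+D_i}=V_w(D_i)$. Saturated subsheaves of $V$ and of $V_w$ both correspond to subspaces of the common generic fibre. Since $\sX$ is smooth of dimension at most two, reflexive sheaves on it are locally free. Thus a bundle may be specified by its lattices in codimension one.
\end{conv}

\begin{rem}\label{facts}
We use four standard facts about a bundle $V$ of rank $r$ on $\sX$.
\begin{itemize}
\item[(a)] Let $X=\PP^1$. The characters of the stabilizer on the fibre at $\sD_i$ give weights $\alpha_{i1},\dots,\alpha_{ir}\in\frac1{n_i}\ZZ/\ZZ$, and
\[\deg V_w=\deg V+\sum_{i,j}\big(w_i-\{w_i+\alpha_{ij}\}\big).\]
The weights of a subbundle form a sub-multiset of those of $V$.
\item[(b)] There is a finite flat cover of $\sX$ by a smooth projective variety \cite[4.1.12]{La}. Pullback to a finite normal cover multiplies all the slopes by the degree of the cover. Indeed, on a Galois closure the Harder-Narasimhan filtration is invariant, and so descends.
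\item[(c)] Let $X$ be a surface. If the slopes of $V$ lie in $[\mu-1,\mu+1]$, then
\[\ch_2(V(-\mu H))\le r/2.\]
To see this, pass to a cover as in (b). Bogomolov's inequality $\ch_2\le c_1^2/(2\rk)$ holds for sheaves that are semistable with respect to a nef and big class \cite[Theorem 7.3.3]{HL}. Apply it and the Hodge index theorem to each Harder-Narasimhan factor.
\item[(d)] Let $X$ be a surface, and let the $w_i$ be independent and uniform modulo $\ZZ$. The formula of Iyer and Simpson \cite[Theorem 5.8]{IS}, in integral form, reads $\EE\big(\ch(V_w)e^{-w}\big)=\ch(V)\prod_i\int_0^1e^{-tD_i}dt$. Hence, for every real class $\xi$,
\[\EE\,\ch_2\big(V_w(\xi+\tfrac12\Delta-w)\big)=\ch_2(V(\xi))+\frac r{24}\sum D_i^2.\]
\end{itemize}
\end{rem}

The idea of part (1) of the next lemma comes from \cite{OAI}; see also \cite{An2}. We include the proof, since it also gives part (2).

\begin{Lemma}\label{lattice}\leavevmode
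\begin{enumerate}
\item Let $P\simeq\PP^2$ be the exceptional divisor of the blow-up of $\Spec\CC[[x,y,z]]$ at its closed point. If a reflexive sheaf $\cM$ on the blow-up is free off $P$, then $\ch_2(\cM|_P(a))\ge0$ for all $a\in\RR$.
\item Let $\sigma:X\to\PP^2$ be the blow-up of distinct points $q$, with exceptional curves $E_q$. Let $V$ be a vector bundle on $X$. Put $\overline V=(\sigma_*V)^{**}$ and write $V|_{E_q}=\bigoplus_j\OO(b_{qj})$. Then for every real class $\zeta$,
\[\ch_2(V(\zeta))\ \ge\ \ch_2\big(\overline V(\zeta\cdot H)\big)-\frac12\sum_{q,j}(b_{qj}+\zeta\cdot E_q)^2.\]
\end{enumerate}
\end{Lemma}
\demo
In case (2), work near one curve $P=E_q$, trivialize $\sigma^*\overline V$ there and put $\cM=V$. In both cases $\cM=\OO^r$ off $P$, and $\OO(-P)|_P=\OO(1)$. Set $A_j=\cM\cap\OO(-jP)^r$, and write $A_j/A_{j+1}=I_j(j)$ with $I_j\subseteq\OO_P^r$. Since $A_{j-1}(-P)\subseteq A_j$, the $I_j$ increase from $0$ to $\OO_P^r$. Let $\cF^j$ be the image of $A_j$ in $\cM|_P$. As $A_j\cap\cM(-P)=A_{j-1}(-P)$, we have
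\[\cF^j/\cF^{j+1}\simeq(I_j/I_{j-1})(j).\]
Let $r_j$ and $e_j$ be the rank and degree of $I_j/I_{j-1}$. Then $\sum e_j=0$ and $\sum je_j=-\sum\deg I_j\ge0$.

For (1), the second Chern characters of the $I_j/I_{j-1}$ add up to zero. Therefore $\ch_2(\cM|_P(a))=\sum je_j+\frac12\sum r_j(j+a)^2\ge0$.

For (2), take $J\gg0$. Then $\cM/\OO(-JP)^r$ is filtered by the $I_j(j)$ with $j<J$. As a sheaf on $X$, $I_j(j)$ has $\ch_2=\deg I_j+(j+\frac12)\rk I_j$, while $\OO(-JP)^r$ has $\ch_2=-rJ^2/2$. Summing, the contribution of $q$ to $\ch_2(\overline V)-\ch_2(V)$ is
\[\sum je_j+\tfrac12\sum r_jj^2=\sum j\deg(\cF^j/\cF^{j+1})-\tfrac12\sum r_jj^2.\]
List the integers $j$ with multiplicities $r_j$ as $j_1\ge\dots\ge j_r$, and arrange that $b_{q1}\ge\dots\ge b_{qr}$. The degree of $\cF^j$ is at most the sum of the first $\rk\cF^j$ of the $b_{qi}$, with equality for $j\ll0$. By summation by parts, the contribution is at most $\sum_i(j_ib_{qi}-\frac12j_i^2)\le\frac12\sum_ib_{qi}^2$. This proves (2) for $\zeta=0$. Expanding both sides shows that their difference does not depend on $\zeta$.
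\QED

\begin{rem}\label{arho}
Let $F/\CC(X)$ be a finite extension unramified outside $\Delta$, with Galois closure $F'$ and group $G$. Let $\cA\subseteq\cA'$ be the integral closures of $\OO_\sX$ in $F\subseteq F'$. For a representation $\rho$ of $G$ put $\cA_\rho=(\cA'\otimes\rho)^G$. The permutation representation gives $\cA$. \'Etale locally along $\sD_i=\{t=0\}$, the bundle $\cA_\rho$ has a basis of elements $t^av$, where $0\le a<1$ and $v$ is an eigenvector of the local monodromy. So if $f:X'\to\sX$ is a finite normal cover whose function field contains $F'$, then
\begin{equation}\label{sandwich}
\rho\otimes f^*\OO\big(-\textstyle\sum\sD_i\big)\ \subseteq\ f^*\cA_\rho\ \subseteq\ \rho\otimes\OO_{X'}.
\end{equation}
\end{rem}

If the generic fibre of $V$ is an $F$-vector space, an \textbf{$F$-subsheaf} of $V$ is a saturated subsheaf whose generic fibre is an $F$-subspace. An \textbf{$F$-quotient} is a quotient by such a subsheaf.

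\begin{Lemma}\label{transfer}
With notation as in \ref{arho}, let $V$ be a bundle on $\sX$ that is an $\cA$-module away from the exceptional curves, if there are any. Suppose that $\mu(W)\le\mu+a$ for all nonzero $F$-subsheaves $W$, and $\mu(Q)\ge\mu-a$ for all nonzero $F$-quotients $Q$. Then the slopes of $V$ lie within $a+\sum\deg(D_i)/n_i$ of $\mu$.
\end{Lemma}
\demo
Exceptional curves do not affect slopes, so we ignore them. Let $W_0\subseteq V$ be the maximal destabilizing subsheaf. The saturation $W$ of the image of $W_0\otimes\cA\to V$ is an $F$-subsheaf. By (\ref{sandwich}), $f^*W$ receives a generically surjective map from a sum of copies of the semistable sheaf $f^*(W_0(-\sum\sD_i))$. Thus $\mu(W_0)-\sum\deg(D_i)/n_i\le\mu(W)\le\mu+a$. The lower bound follows by applying this to $V^*$.
\QED

\section{Sufficient conditions for $R$ to have no small CM module}
We first study splitting types on the projective line. We then apply the results on the exceptional curves over a line arrangement.

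\begin{conv}\label{line}
In \ref{convex}--\ref{perturb}, $\sX$ is a root stack over $\PP^1$ with $k$ marked points, $V$ is a bundle of rank $r$ on $\sX$, and $\mu$ is a fixed real number. Write $V_w=\bigoplus\OO(b_j(w))$ with $b_1(w)\ge\dots\ge b_r(w)$, and set
\[x_j(w)=b_j(w)-\mu-\sum_i\big(w_i-\tfrac12\big).\]
These functions have period one in each $w_i$. In proofs we subtract $\mu$ from all slopes, and so take $\mu=0$. For $w$ uniform on $(\RR/\ZZ)^k$, put
\[\Phi_V(\tau)=\EE\sum_j(x_j(w)-\tau)_+.\]
Let $U_k$ be a sum of $k$ independent variables, each uniform on $[-\frac12,\frac12]$.
\end{conv}

For a sheaf $A$ on $\PP^1$ put $\deg_wA=\deg A-\rk A\cdot\sum(w_i-\frac12)$. Then
\begin{equation}\label{max}
\sum_j(x_j(w)-\tau)_+=\max_{A\subseteq V_w}\big(\deg_wA-\tau\rk A\big).
\end{equation}
Hence $\Phi$ increases under inclusions and is subadditive in short exact sequences. By \ref{facts}(a) we have $\EE\sum x_j=\deg V$. A line bundle $\ell$ has $x_1$ distributed as $\deg\ell+U_k$. Each summand $\OO(b_j)$ of $V_w$ comes from a line subbundle of $V$ and also from a line quotient, and $x_j$ is within $k/2$ of the degree of each. Consequently
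\begin{equation}\label{range}
\mu_{\min}(V)-k/2\ \le\ x_j(w)\ \le\ \mu_{\max}(V)+k/2.
\end{equation}

\begin{Lemma}\label{convex}
If $\mu_1,\dots,\mu_r$ are the slopes of $V$, then $\Phi_V(\tau)\le\sum_j\EE(\mu_j-\mu+U_k-\tau)_+$ for all $\tau$.
\end{Lemma}
\demo
We use induction on $k$; for $k=0$ there is equality. By subadditivity we may assume that $V$ is semistable, of slope $\mu_1$. Fix $w_k$. Let $V'$ be the direct image of $V(\lfloor n_kw_k\rfloor\sD_k)$ on the root stack in which the last point is forgotten, and let $\mu'_j$ be its slopes minus $w_k-\frac12$. Put $y_j=\mu_1+\frac12-\{w_k+\alpha_{kj}\}$.

A subbundle $A'\subseteq V'$ comes from a subbundle $A\subseteq V$, whose weights at $\sD_k$ are the $\alpha_{kj}$ for $j$ in some set $J$. By \ref{facts}(a) and semistability,
\[\deg A'-(w_k-\tfrac12)\rk A'=\deg A+\sum_{j\in J}\big(\tfrac12-\{w_k+\alpha_{kj}\}\big)\le\sum_{j\in J}y_j.\]
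Thus $\sum(\mu'_j-\tau)_+\le\sum(y_j-\tau)_+$ for every $\tau$. By induction, the mean of $\sum(x_j-\tau)_+$ over $w_1,\dots,w_{k-1}$ is at most
\[\sum_j\EE(\mu_j'+U_{k-1}-\tau)_+\le\sum_j\EE(y_j+U_{k-1}-\tau)_+.\]
Now average over $w_k$. Each $y_j-\mu_1$ is uniform on $[-\frac12,\frac12]$, and the result follows.
\QED

Sums of line bundles give equality in \ref{convex}. Part (2) of the next proposition says that direct images from a non-Abelian cover stay a definite distance from equality, whatever their rank. For a group of order $g$, set
\[\gamma=\frac1{2g},\qquad\lambda=\frac{\gamma^4}{4000g},\qquad\eta=\frac{\lambda^6}{60}.\]

\begin{Proposition}\label{variance}
Suppose that the slopes of $V$ lie within $\delta\le1$ of $\mu$.
\begin{enumerate}
\item We have $\EE\sum x_j^2\le r\big(\frac k{12}+(2k+5)\delta\big)$.
\item Let $k=3$, and let $F$ and $\cA$ be as in \ref{arho}, with $G$ non-Abelian of order $g$. If $V$ is an $\cA$-module and $\sum1/n_i\le\delta\le\lambda$, then $\EE\sum x_j^2\le r\big(\frac14-\eta+11\delta\big)$.
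\end{enumerate}
\end{Proposition}
\demo
Put $\kappa=k/2+1$ and $\Psi(\tau)=r\,\EE(\delta+U_k-\tau)_+-\Phi_V(\tau)$. By \ref{convex}, $\Psi\ge0$. For $x\ge-\kappa$ we have $(x+\kappa)^2=2\int_{-\kappa}^\infty(x-\tau)_+\,d\tau$. By (\ref{range}) this applies to the $x_j$, so
\[\EE\sum(x_j+\kappa)^2=r\Big(\frac k{12}+(\delta+\kappa)^2\Big)-2\int_{-\kappa}^\infty\Psi.\]
Since $\EE\sum x_j\ge-r\delta$, it follows that
\begin{equation}\label{deficit}
\EE\sum x_j^2\le r\Big(\frac k{12}+(2k+5)\delta\Big)-2\int_{-\kappa}^\infty\Psi.
\end{equation}
This proves (1).

For (2), we will use that $\EE(U_3-\frac32+a)_+=a^4/24$ for $0\le a\le1$. Let $W\subseteq V$ be the saturation of the sum of all line subbundles of degree at least $-\lambda$, and let $r'=\rk W$. We claim that
\begin{equation}\label{claim}
r-r'\ge\lambda r.
\end{equation}
Choose a subsheaf $W'=\ell_1\oplus\dots\oplus\ell_{r'}\subseteq W$ with each $\ell_j$ a line bundle of degree in $[-\lambda,\delta]$.

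The permutation representation of $G$ is faithful, so it has an irreducible constituent $\rho$ of dimension $e$ with $2\le e\le g$. Then $\cA_\rho$ is a summand of $\cA$. Put $\cG=\cA_\rho^*$. Nonzero elements of $F$ act invertibly on the generic fibre of $V$. So the adjoint of the multiplication $V\otimes\cA_\rho\to V$ is an injection $V\hookrightarrow V\otimes\cG$. With $\tau_0=\frac32-\gamma$, this gives
\begin{equation}\label{lower}
\Phi_{V\otimes\cG}(\tau_0)\ge\Phi_{W'}(\tau_0)\ge r'(\gamma-\lambda)^4/24.
\end{equation}

We now bound the same quantity from above. The dual of (\ref{sandwich}) is
\[\rho^*\otimes\OO\subseteq f^*\cG\subseteq\rho^*\otimes f^*\OO\big(\textstyle\sum\sD_i\big).\]
It shows that $0\le\mu(\cG)\le\delta$, and by \ref{facts}(b) that $\mu_{\min}(V\otimes\cG)\ge-\delta$. A line subbundle $\ell\subseteq\cG$ defines a $G$-equivariant map from the curve with function field $F'$ to the space of lines in $\rho^*$. This map is not constant, because $\rho^*$ has no invariant line. The tautological bundle thus has degree at most $-1$ on that curve, and so $\deg\ell\le-1/g+\delta$.

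It follows that every line subbundle of $I:=W'\otimes\cG$ has degree at most $2\delta-2\gamma\le-\gamma$. Hence all the $x_j$ of $I$ are at most $\tau_0$. For any $A\subseteq(V\otimes\cG)_w$ we then have $\deg_w(A\cap I_w)\le\tau_0\rk A$, and therefore
\begin{align*}
\deg_wA-\tau_0\rk A&\le\deg_w(A+I_w)-\deg_wI_w\\
&\le\deg_w(V\otimes\cG)_w+2e(r-r')-\deg_wI_w.
\end{align*}
The second inequality holds because the quotient by $A+I_w$ has rank at most $e(r-r')$, while all the $x_j$ of $V\otimes\cG$ are at least $-2$ by (\ref{range}). Taking expectations in (\ref{max}) gives
\begin{equation}\label{upper}
\Phi_{V\otimes\cG}(\tau_0)\le\deg(V\otimes\cG)-\deg I+2e(r-r')\le e\big(2\delta r+\lambda r'+2(r-r')\big).
\end{equation}
If (\ref{claim}) failed, then $r'\ge r/2$, and (\ref{lower}) and (\ref{upper}) would give $\gamma^4/768\le5g\lambda=\gamma^4/800$. This is absurd, so the claim holds.

Finally, let $\frac32-\lambda\le\tau\le\frac32$. A summand of $V_w$ with $x_j>\tau$ comes from a line subbundle of degree greater than $-\lambda$, so it lies in $W_w$. Applying \ref{convex} to $W$, we get $\Phi_V(\tau)\le\Phi_W(\tau)\le r'\,\EE(\delta+U_3-\tau)_+$. By (\ref{claim}), $\Psi(\tau)\ge\lambda r(\frac32-\tau)^4/24$. Thus $2\int\Psi\ge r\lambda^6/60$, and (2) follows from (\ref{deficit}).
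\QED

\begin{Lemma}\label{perturb}
Suppose that the slopes of $V$ lie within $1$ of $\mu$. Let $w$ and $w'$ be random vectors in $\RR^k$, with $w$ uniform modulo $\ZZ^k$ and $|w_i-w_i'|\le\epsilon$ for all $i$. Then
\[\EE\sum x_j(w')^2\le\EE\sum x_j(w)^2+3k(k+2)\epsilon r.\]
\end{Lemma}
\demo
Put $w^\pm=w\pm(\epsilon,\dots,\epsilon)$. Each $b_j$ increases with $w$, so $\sum|b_j(w')-b_j(w)|\le\deg V_{w^+}-\deg V_{w^-}$. By \ref{facts}(a) the right side has mean $2k\epsilon r$. Hence $\EE\sum|x_j(w')-x_j(w)|\le3k\epsilon r$. By (\ref{range}), $|x_j|\le k/2+1$, and the lemma follows.
\QED

\begin{conv}\label{mainconv}
We now define the rings. Let $\beta:C\to\PP^1$ be a finite map from a smooth connected projective curve. Assume that $\beta$ is unramified outside $\{0,1,\infty\}$ and that its monodromy group is non-Abelian. Let $\lambda$ and $\eta$ be the constants attached to this group. For $d\ge4$ put
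\[u_1=x^d-y^d,\qquad u_2=y^d-z^d,\qquad u_3=z^d-x^d,\qquad\varphi=-u_1/u_2.\]
The fibres of $\varphi:\PP^2\dashrightarrow\PP^1$ over $0,\infty,1$ are the curves $u_i=0$, and all its other fibres are smooth. So
\[F:=\CC(\PP^2)\otimes_{\CC(\varphi)}\CC(C)\]
is a field, and $F/\CC(\PP^2)$ has the same group as $\beta$.

Write $u_1u_2u_3=l_1\cdots l_{3d}$ with $l_i$ linear, and let $D_i$ be the line $l_i=0$. These lines meet at the $d^2$ base points of $\varphi$, which are triple points, and at the three coordinate points, which have multiplicity $d$. Each line contains $d+1$ of these points.

Let $N\ge1$, and let $\theta\in(\frac1N\ZZ)^{3d}$ satisfy $\sum\theta_i=1/N$. Put $\Theta=\sum\theta_iD_i$, and let $n_i$ be the denominator of $\theta_i$. Let $T$ be an $N$-th root of $h=\prod l_i^{N\theta_i}$. As $h$ is homogeneous of degree one, $\CC(x,y,z)=\CC(\PP^2)(T^N)$. Denote by $R_\theta$ the integral closure of $A=\CC[x,y,z]$ in $F(T)$. It is graded by the powers of $T$, with $x,y,z$ in degree $N$. Its piece of degree $m$ consists of the $fT^m$ with $f\in F$ and $\operatorname{div}f+m\Theta\ge0$ on the normalization of $\PP^2$ in $F$. Its completion $\widehat R_\theta$ is a normal local domain, finite over $\widehat A=\CC[[x,y,z]]$.

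Let $Z\to\PP^2$ be the blow-up of the $d^2+3$ multiple points $q$. We write $E_q$ for the exceptional curves, and again $D_i$ for the strict transforms of the lines. Let $\sZ^\circ$ be the root stack over $Z\setminus\bigcup E_q$ of order $n_i$ along $D_i$, and let $\cA$ be the integral closure of its structure sheaf in $F$. Put $\mu_0=\sum(n_i-1)/2n_i$.

Say that $\theta$ is \textbf{$\epsilon$-dense} if every point of $(\RR/\ZZ)^{3d}$ is within $\epsilon$ of an integer multiple of $\theta$, in the supremum metric. This forces $1/n_i\le2\epsilon$.
\end{conv}

\begin{Proposition}\label{degenerate}
Suppose that $\widehat R_\theta$ admits a small CM module. Then there is a bundle $V^\circ$ of rank $r>0$ on $\sZ^\circ$, which is an $\cA$-module, with the following properties.
\begin{enumerate}
\item If $\overline V_m$ is the reflexive extension of $V^\circ_{m\Theta}$ to $\PP^2$, then
\[\frac1N\sum_{m=0}^{N-1}\ch_2\big(\overline V_m(-m/N)\big)\ge-\frac r{24}.\]
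\item Nonzero $F$-subsheaves $W$ and $F$-quotients $Q$ of $V^\circ$ satisfy $\mu(W)\le\mu_0+\frac12$ and $\mu(Q)\ge\mu_0-\frac12$.
\end{enumerate}
\end{Proposition}
\demo
Let $M$ be a small CM module. It is free over $\widehat A$. Let $P\simeq\PP^2$ be the exceptional divisor in the blow-up of $\Spec\widehat A$. The order function on $\widehat R_\theta=\prod_m(R_\theta)_m$ is a valuation. Its ring $O$ has uniformizer $T$ and residue field $F$. Over the local ring of $P$ it has ramification index $N$ and residue degree $\deg\beta$, whose product is the degree of the field extension. So $O$ is the integral closure of that local ring.

Let $\Lambda$ be an $O$-lattice in $M\otimes\Frac\widehat R_\theta$. For $a\in\ZZ$, let $\cM_a$ be the reflexive sheaf on the blow-up that agrees with $M$ off $P$ and has stalk $T^a\Lambda$ at the generic point of $P$. Then $\cM_{a+N}=\cM_a(-P)$. So $\cN_a=\cM_a/\cM_{a+1}$ is a sheaf on $P$, and $\cN_{a+N}\simeq\cN_a(1)$. Division by $T^a$ embeds $\cN_a$ in the constant sheaf $\Lambda/T\Lambda$. Thus $\cN_a$ is torsion free, of a rank $r$ independent of $a$ and $\Lambda$. Put
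\[\psi(\Lambda)=\frac1N\sum_{a\bmod N}\ch_2\big(\cN_a(-a/N)\big).\]
The sheaf $\cM_b|_P$ is filtered by $\cN_b,\dots,\cN_{b+N-1}$. By \ref{lattice}(1),
\[\sum_{j=0}^{N-1}\ch_2\Big(\cN_{b+j}\Big(-\frac{b+j}N+s_j\Big)\Big)\ge0,\qquad\text{where }s_j=\frac jN-\frac{N-1}{2N}.\]
The $s_j$ have mean zero and mean square less than $1/12$. Averaging over $b$ modulo $N$ therefore gives $\psi(\Lambda)\ge-r/24$. The values of $\psi$ lie in $\frac1{2N^3}\ZZ$, so we may choose $\Lambda$ to minimize $\psi$.

Let $W\subseteq\Lambda/T\Lambda$ be an $F$-subspace, and let $\Lambda'\subseteq\Lambda$ be its preimage. Put $W_a=\cN_a\cap W$ and $Q_a=\cN_a/W_a$. Let $\bar\mu(W)$ and $\bar\mu(Q)$ be the means of $\mu(W_a)-a/N$ and $\mu(Q_a)-a/N$ over $a$ modulo $N$. The $a$-th sheaf attached to $\Lambda'$ has a filtration with factors $Q_{a+1}$ and $W_a$. For $T^{-1}\Lambda'$ the factors are $Q_a$ and $W_{a-1}$. Hence
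\begin{equation}\label{moves}
\begin{aligned}
0\le\psi(\Lambda')-\psi(\Lambda)&=\frac{\rk Q_0}N\Big(\frac1{2N}+\bar\mu(Q)\Big),\\
0\le\psi(T^{-1}\Lambda')-\psi(\Lambda)&=\frac{\rk W_0}N\Big(\frac1{2N}-\bar\mu(W)\Big).
\end{aligned}
\end{equation}

It remains to assemble the $\cN_a$. On the chart of the blow-up where $x$ defines $P$, an element of $R_\theta[1/x]$ of degree $m$ maps $\cM_a$ into $\cM_{a+m}$. The same holds for $y$ and $z$. So, inside $\Lambda/T\Lambda$,
\begin{equation}\label{action}
\cA_{m\Theta}\cdot\cN_a\subseteq\cN_{a+m}\qquad\text{for all }a,m\in\ZZ.
\end{equation}
Note that $\OO(\lfloor m\Theta\rfloor)\subseteq\cA_{m\Theta}$. Hence the stalk of $\cN_a$ along a curve other than the $D_i$ does not depend on $a$. Along $D_i=\{t=0\}$, the stalk of $t^{-j}\cN_a$ depends only on $a\theta_i+j\in\frac1{n_i}\ZZ$, and increases with it. These lattices define a bundle $V^\circ$ on $\sZ^\circ$ with $\overline V_a=\cN_a^{**}$. By (\ref{action}) it is an $\cA$-module.

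Passing to the double dual does not decrease $\ch_2$, so (1) holds. For (2), apply \ref{facts}(a) on a general line. As $a$ varies, $a\theta_i$ is uniform on $\frac1{n_i}\ZZ/\ZZ$. So the subsheaf and the quotient of $V^\circ$ defined by $W$ have slopes $\bar\mu(W)+\mu_0$ and $\bar\mu(Q)+\mu_0$. Now (2) follows from (\ref{moves}).
\QED

\begin{Theorem}\label{criterion}
With notation as in \ref{mainconv}, suppose that $12\eta d^2>3d+13$. There is an $\epsilon>0$, depending only on $d$ and $\eta$, such that $\widehat R_\theta$ admits no small CM module whenever $\theta$ is $\epsilon$-dense.
\end{Theorem}
\demo
Assume that $7\epsilon\le\lambda$ and $12d\epsilon\le1$. Suppose that $\theta$ is $\epsilon$-dense and that a small CM module exists. Let $V^\circ$ be as in \ref{degenerate}. Fix an integer $n\ge1/\epsilon$. Put $\Delta=\sum D_i+\sum E_q$, and let $\sZ$ be the root stack over $Z$ of order $n_i$ along $D_i$ and order $n$ along each $E_q=n\sE_q$.

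\medskip\noindent\emph{Step 1: extending $V^\circ$ to $\sZ$.}
An extension $V$ is given by a chain of lattices at the generic point of each $E_q$. If $q$ is a triple point, $\varphi$ maps $E_q$ isomorphically onto $\PP^1$, sending its three points on the lines to $0,1,\infty$. Call $V$ admissible if, at every triple point, the lattices are stable under the subfield $\CC(C)\subseteq F$. Admissible extensions exist, since $\OO_{Z,E_q}\otimes_{\CC(\varphi)}\CC(C)$ is finite over $\OO_{Z,E_q}$.

We have $\sum1/n_i\le\frac12$. By \ref{degenerate}(2) and \ref{transfer}, the slopes of any extension $V$ lie within $1$ of $\mu_0$. So by \ref{facts}(c),
\begin{equation}\label{bog}
\ch_2(V(-\mu_0H))\le r/2.
\end{equation}
The left side has bounded denominator. We may therefore choose an admissible $V$ that maximizes it.

\medskip\noindent\emph{Step 2: slopes on the exceptional curves.}
Fix $q$, lying on $k$ lines. Let $\sX$ be the root stack over $E_q$ of order $n_i$ at each point $D_i\cap E_q$. Then $\sE_q$ is a gerbe over $\sX$ with cyclic stabilizer of order $n$. Decomposing by characters, we write
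\[V|_{\sE_q}=\bigoplus_{s\in\frac1n\ZZ/\ZZ}V^s(-sE_q).\]
Here $V^s$ is the bundle on $\sX$ obtained as the direct image of $V(sE_q)|_{\sE_q}$. Note that $V^{s+1}=V^s(-1)$ and $\sum_s\rk V^s=r$. If $q$ is a triple point, then by admissibility $V^s$ is a module over the integral closure of $\OO_\sX$ in $\CC(C)$.

Let $0\to W\to V^s\to Q\to0$ be an exact sequence of bundles, with $W$ a $\CC(C)$-subsheaf if $q$ is a triple point. The kernel of $V\to Q(-sE_q)$ is an admissible extension. So is the subsheaf of $V(\sE_q)$ containing $V$ with quotient $W(-sE_q+\sE_q)$. Since $E_q^2=-1$, these two modifications change the left side of (\ref{bog}) by
\[-\frac{\rk Q}n\Big(\mu(Q)+s+\frac1{2n}\Big)\qquad\text{and}\qquad\frac{\rk W}n\Big(\mu(W)+s-\frac1{2n}\Big).\]
By maximality neither number is positive. Using \ref{transfer} at the triple points, we conclude that for every $q$ and $s$ the slopes of $V^s$ lie within $7\epsilon$ of $-s$.

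\medskip\noindent\emph{Step 3: a random twist.}
Choose independent uniform variables $m\in\{0,\dots,N-1\}$, $t_i\in[0,1/n_i)$ and $w_q\in[0,1)$. Put
\[w_i=m\theta_i+t_i,\qquad w=\sum w_iD_i+\sum w_qE_q,\qquad\zeta=\tfrac12\Delta-w-\mu_0H.\]
Each $w_i$ is uniform modulo $\ZZ$, though the $w_i$ are not independent. Nevertheless \ref{facts}(d) applies. Indeed, the $D_i$ are pairwise disjoint on $Z$. So for fixed $(w_q)$, the periodic function $\ch_2(V_w(\zeta))$ is a sum of functions each involving only one $w_i$, and its mean depends only on their separate distributions. Since $D_i^2=-d$ and $E_q^2=-1$, we obtain
\begin{equation}\label{average}
\ch_2(V(-\mu_0H))=\EE\,\ch_2(V_w(\zeta))+\frac r{24}(4d^2+3).
\end{equation}

We bound the expectation from below by \ref{lattice}(2). The reflexive hull of the direct image of $V_w$ on $\PP^2$ is $\overline V_m$, and
\[\zeta\cdot H=-\frac mN+\sum_i\Big(\frac1{2n_i}-t_i\Big).\]
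The last sum has mean zero and is independent of $m$. So \ref{degenerate}(1) gives
\begin{equation}\label{plane}
\EE\,\ch_2\big(\overline V_m(\zeta\cdot H)\big)\ge-r/24.
\end{equation}

Next fix $q$. The bundle $V_w|_{E_q}=V_w/V_{w-E_q}$ has a filtration with factors $(V^s)_w$, for $s\in\frac1n\ZZ\cap(w_q-1,w_q]$. The sum $\sum_j(b_{qj}+\zeta\cdot E_q)^2$ does not decrease when we pass to the sum of these factors. This is because the total degree is unchanged and $\sum_j(b_{qj}-\tau)_+$ is subadditive. For a summand $\OO(b_j)$ of $(V^s)_w$ we have
\[b_j+\zeta\cdot E_q=x_j+\big(w_q-s-\tfrac12\big),\]
where $x_j$ is formed as in \ref{line} from $V^s$, $\mu=-s$, and the $w_i$ with $q\in D_i$. For a fixed class of $s$ modulo $\ZZ$, the second term is uniform on $[-\frac12,\frac12)$ and independent of $x_j$. It therefore adds $1/12$ to the mean square.

Since $\theta$ is $\epsilon$-dense, the group $\ZZ^{3d}+\ZZ\theta$ has a measurable fundamental domain inside $[-\epsilon,\epsilon]^{3d}$. Adding a uniform point of this domain to $m\theta$ gives a vector that is uniform modulo $\ZZ^{3d}$ and within $3\epsilon$ of $(w_i)$. So \ref{perturb} and \ref{variance} apply, with $\delta=7\epsilon$, and give
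\begin{equation}\label{local}
\frac1r\,\EE\sum_j(b_{qj}+\zeta\cdot E_q)^2\le
\begin{cases}
\frac13-\eta+O(\epsilon)&\text{at a triple point,}\\[2pt]
\frac{d+1}{12}+O(\epsilon)&\text{at a coordinate point.}
\end{cases}
\end{equation}
The implied constants depend only on $d$.

\medskip\noindent\emph{Step 4: the contradiction.}
Combining (\ref{bog})--(\ref{local}) with \ref{lattice}(2) and dividing by $r$, we get
\begin{align*}
\frac12&\ge-\frac1{24}-\frac{d^2}2\Big(\frac13-\eta\Big)-\frac{3(d+1)}{24}+\frac{4d^2+3}{24}-O(\epsilon)\\
&=\frac{\eta d^2}2-\frac{3d+1}{24}-O(\epsilon).
\end{align*}
That is, $12\eta d^2\le3d+13+O(\epsilon)$. This is false for $\epsilon$ small enough.
\QED

\section{Non-existence of small CM modules over non-Abelian extensions}
In this section we fix $\beta$, $d$ and $\epsilon$ as in \ref{criterion} and make two choices of $\theta$. The first will be used over a regular base, and the second produces a factorial base.

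\begin{Lemma}\label{dense}
For all large $N$ there is an $\epsilon$-dense $\theta\in(\frac1N\ZZ)^{3d}$ with $\sum\theta_i=1/N$.
\end{Lemma}
\demo
Put $k=3d$. Take an integer $b\ge2k/\epsilon$ and any $N\ge b^k$. Given $y\in[0,1)^k$, let $\xi$ be the number whose $i$-th digit in base $b$ is the first digit of $y_i$, for $1\le i\le k$. If $|m/N-\xi|\le1/N$, then $mb^{i-1}/N$ is within $2/b$ of $y_i$ modulo $\ZZ$. So $(1,b,\dots,b^{k-1})/N$ is $(2/b)$-dense. Let $\theta$ be its image under the automorphism $y\mapsto(y_1-y_2-\dots-y_k,\,y_2,\dots,y_k)$.
\QED

\begin{conv}\label{ufdconv}
In \ref{B} and \ref{S}, let $n_1,\dots,n_{3d}$ be distinct primes greater than $d$ and $1/\epsilon$, and let $N=\prod n_i$. Choose integers $a_i$ with $\sum a_i/n_i=1/N$, and put $\theta_i=a_i/n_i$. Then $\theta$ generates $\prod\frac1{n_i}\ZZ/\ZZ$, so it is $\epsilon$-dense. Set
\[B=A[X_1,\dots,X_{3d}]/(X_i^{n_i}-l_i),\qquad u=u_1-u_2,\qquad v=u_1.\]
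The curve $\Gamma=\{u=0\}\subseteq\PP^2$ is a smooth fibre of $\varphi$.
\end{conv}

\begin{Lemma}\label{B}
The ring $B$ is the integral closure of $A$ in $\CC(\PP^2)(T)$, and it is a factorial complete intersection. The field $\CC(u,v)$ is algebraically closed in $\Frac B$.
\end{Lemma}
\demo
The ring $B$ is a positively graded complete intersection, free of rank $N$ over $A$ and regular in codimension one. So it is a normal domain. Its quotient field contains $T=\prod X_i^{a_i}$, which has degree $N$ over $\Frac A$. This gives the first assertion.

The class group of $B$ is generated by homogeneous primes of height one. Such a prime lies over an irreducible form $f\in A$. The Galois group of $B$ over $A$ acts through the grading, so it fixes this prime, which is therefore the only one over $f$. It is generated by $X_i$ if $f=l_i$, and by $f$ otherwise. Thus $B$ is a UFD.

For the last assertion it suffices to show that a general fibre of $(u,v):\Spec B\to\mathbb A^2$ is irreducible. The corresponding fibre in $\Spec A$ is a curve $x^d=z^d+c$, $y^d=z^d+c'$ with $c,c'$ distinct and nonzero. This curve is irreducible, and it meets the plane at infinity transversally in the $d^2$ triple points. So each $l_i$ has a simple pole on it, and the cover $X_i^{n_i}=l_i$ is irreducible. These covers have coprime degrees, so their fibre product is irreducible.
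\QED

The ring $B$ already serves as a base for all groups with two generators. For the other groups we enlarge it.

\begin{Proposition}\label{S}
Let $S$ be the localization of $B':=B\otimes_{\CC[u]}\CC[[u]]$ at the maximal ideal generated by $B_{>0}$. Then $S$ is an excellent factorial complete intersection of dimension three, with the same completion $\widehat B$ as $B$.
\end{Proposition}
\demo
By \ref{B}, $B'$ is a domain. It is of finite type over $\CC[[u]]$, and $B'/u^jB'=B/u^jB$ for all $j$. So only factoriality needs proof. The element $u$ is prime in $B$ by the proof of \ref{B}, and hence is prime in $B'$. By Nagata's criterion it suffices to show that $B'[1/u]$ is a UFD.

We first show that the surface $Y=\{u=1\}\subseteq\Spec B$ has a smooth projective model of irregularity zero. It is a cyclic cover of $\PP^2\setminus\Gamma$ of degree $dN$. It has ramification index $n_i$ along $D_i$ and is \'etale over $\Omega=\PP^2\setminus(\Gamma\cup\bigcup D_i)$.

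Let $\chi$ be a nontrivial character of the covering group, regarded as a local system on $\Omega$. It is determined by its monodromies $\alpha_i$ around $D_i$ and $\omega$ around $\Gamma$. These satisfy $\alpha_i^{n_i}=1$ and $\omega^d\prod\alpha_i=1$. If $q=D_i\cap D_j\cap D_k$ is a triple point, the monodromy around $E_q$ is $\omega\alpha_i\alpha_j\alpha_k$. If this were $1$, we would have $\prod_l\alpha_l=(\alpha_i\alpha_j\alpha_k)^d$. As the $n_l$ are distinct primes greater than $d$, all the $\alpha_l$ would equal $1$, and $\chi$ would be trivial. In the same way $\omega\ne1$.

Thus $\chi$ has nontrivial monodromy around every component of the preimage of $\Gamma$ in $Z$. Since $Z\setminus\Omega$ has normal crossings, the derived direct image of $\chi$ on $Z$ vanishes along that preimage. With $j:\Omega\to\PP^2\setminus\Gamma$ the inclusion, we get
\[H^1(\Omega,\chi)=H^1_c(\PP^2\setminus\Gamma,Rj_*\chi)=0.\]
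The last equality is Artin's vanishing theorem \cite[4.1]{BBD}, as $Rj_*\chi[2]$ is a perverse sheaf on an affine variety. It follows that the covering group fixes every holomorphic one-form on a smooth projective model of $Y$. Such forms descend to a rational surface, and so they vanish.

Now put $k_0=\CC(u)$, $k_1=\CC((u))$ and $Y_0=\Spec(B\otimes_{\CC[u]}k_0)$. Let $\overline Y$ be a smooth projective compactification of the smooth locus of $Y_0$. By homogeneity, $Y_0$ becomes isomorphic to $Y$ over $\overline{k_0}$. So $H^1(\overline Y,\OO)=0$, and the Picard scheme of $\overline Y$ is \'etale over $k_0$. The field $k_0$ is algebraically closed in $k_1$, and its Brauer group is trivial by Tsen's theorem. Hence $\Pic\overline Y\to\Pic\overline Y_{k_1}$ is surjective. So the class group of $Y_0$, which is zero by \ref{B}, maps onto that of the normal scheme $(Y_0)_{k_1}=\Spec B'[1/u]$.
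\QED

\begin{Lemma}\label{patch}
Let $G_0\subseteq G$ be finite groups. Let $C_0\to\PP^1$ be a connected Galois cover with group $G_0$ of the line with coordinate $u/v$, unramified at $0$. Then there is a Galois field extension $E$ of $\CC((u))(v)$ with group $G$ whose base change to $\Frac\CC[[u,v]]$ is induced from the base change of $\CC(C_0)/\CC(u/v)$.
\end{Lemma}
\demo
For $a=0,1$ put $F_a=\Frac\CC[[u,v-a]]$. We use the following case of the patching theorem of Harbater and Hartmann \cite[Theorems 5.10 and 7.1]{HH}. Suppose given $G$-Galois algebras $E_a$ over $F_a$ that split over $\CC((v-a))((u))$. Then there is a $G$-Galois algebra $E$ over $\CC((u))(v)$ with $E\otimes F_a\simeq E_a$ for both $a$.

Let $E_0$ be the induced algebra in the statement. By the Riemann existence theorem, the line with coordinate $u/(v-1)$ has a connected $G$-cover unramified at $0$. Let $E_1$ be the base change of its function field to $F_1$. Each of the two covers splits over $\CC((u/(v-a)))\subseteq\CC((v-a))((u))$, so $E$ exists. The subfield $\CC(u/(v-1))$ maps isomorphically onto the residue field of the order valuation of $F_1$, so it is algebraically closed in $F_1$. Thus $E_1$ is a field, and hence so is $E$.
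\QED

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $G$ be a finite transitive permutation group.
\begin{enumerate}
\item Let $S$ range over the Cohen-Macaulay local UFDs containing $\CC$, and $R$ over their integral closures in field extensions with group $G$. The following are equivalent.
\begin{enumerate}
\item $G$ is Abelian.
\item Every such $R$ is Cohen-Macaulay.
\item Every such $R$ admits a small CM module.
\item $R$ admits a small CM module whenever $S$ is in addition an excellent complete intersection of dimension three.
\end{enumerate}
\item Suppose $G$ is non-Abelian and generated by two elements. For every sufficiently large $N$ there is a Galois extension of $\Frac\CC[[x,y,z]]$ with Galois group $G\times\ZZ/N$ in which the integral closure of $\CC[[x,y,z]]$ admits no small CM module.
\end{enumerate}
\end{Theorem}
\demo
In (1), (a) implies (b) by \ref{roberts}, and clearly (b) implies (c) and (c) implies (d). Suppose that $G$ is non-Abelian. We show that (d) fails.

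Let $G_1$ be a point stabilizer, and let $G_0$ be generated by two elements of $G$ that do not commute. By the Riemann existence theorem there is a connected $G_0$-cover $C_0$ of the $\varphi$-line, unramified outside $\{0,1,\infty\}$. Each orbit of $G_0$ on $G/G_1$ defines an intermediate cover. As $G_0$ acts faithfully on $G/G_1$, one of these covers has non-Abelian monodromy. Call it $\beta$. Choose $d$ and $\epsilon$ as in \ref{criterion}, $\theta$ as in \ref{ufdconv}, and $S$ as in \ref{S}. Put $L=\Frac S$.

We have $\CC(\varphi)=\CC(u/v)$, and $u=0$ is the point $\varphi=-1$, where $C_0$ is unramified. So \ref{patch} gives a $G$-Galois extension $E$ of $\CC((u))(v)\subseteq L$. By \ref{B}, $\Frac B\otimes_{\CC(u,v)}E$ is a domain. Therefore $L\otimes_{\CC((u))(v)}E$ is a field, Galois over $L$ with group $G$. Let $K$ be the fixed field of $G_1$ and $R$ the integral closure of $S$ in $K$. Then $K/L$ has group $G$.

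Since $S$ is excellent, $R\otimes_S\widehat B$ is the integral closure of $\widehat B$ in $K\otimes_L\Frac\widehat B$. Now $\CC[[u,v]]\subseteq\widehat B$. So by \ref{patch}, this algebra is the product of the base changes of the intermediate covers above, one for each orbit of $G_0$. The factor belonging to $\beta$ is $\Frac\widehat R_\theta$. Hence $\widehat R_\theta$ is the completion of $R$ at a maximal ideal. By \ref{criterion}, $R$ admits no small CM module.

For (2), let $\beta$ be a connected Galois cover with group $G$, unramified outside $\{0,1,\infty\}$. Take $d$ and $\epsilon$ from \ref{criterion} and $\theta$ from \ref{dense}. The extension $F(T)/\CC(\PP^2)(T^N)$ is Galois with group $G\times\ZZ/N$. Since $\widehat R_\theta=R_\theta\otimes_A\widehat A$ is a normal domain, it is the integral closure of $\widehat A$ in a Galois extension with the same group. By \ref{criterion} it admits no small CM module.
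\QED

In \cite{Sr}, birational small CM modules are constructed over biquadratic extensions of unramified regular local rings of mixed characteristic two. Once the square roots may be nested, there need not be a small CM module of any rank.

\begin{Example}\label{mixed}
Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_2$, let $S=W[[x,y,z]]$ and let $L=\Frac S$. Take $\beta(t)=(t^2-1)^2$. It is branched over $0,1,\infty$ and has dihedral monodromy of order eight. Take $d$ odd as in \ref{criterion}, so that the $l_i$ can be chosen with coefficients in $W$. Let $N$ be a large power of two, take $\theta$ from \ref{dense}, and set
\[K=L\Big(\sqrt{1+\sqrt{\varphi}},\ \sqrt[N]{h}\Big).\]
This field is reached from $L$ by a tower of square roots. We claim that the integral closure $R$ of $S$ in $K$ admits no small CM module.

Let $R'$ be the integral closure of $W[x,y,z]$ in the extension of its own quotient field given by the same radicals. It is a graded domain with $R'_0=W$. So $R'\otimes_{W[x,y,z]}S=\prod_mR'_m$ is a domain. It is normal by excellence, and hence equals $R$. Choose an embedding $W\subseteq\CC$. Then $R'\otimes_W\CC=R_\theta$, and so $R\otimes_S\CC[[x,y,z]]=\widehat R_\theta$. A small CM module over $R$ would be $S$-free. Its base change would then be a small CM module over $\widehat R_\theta$, contrary to \ref{criterion}.
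\end{Example}

We close by showing that \ref{main}(2) depends on the characteristic.

\begin{Proposition}\label{charp}
Let $S$ be a complete regular local ring of odd characteristic $p$ with perfect residue field, and let $N$ be prime to $2p$. The integral closure $R$ of $S$ in any Galois extension with Galois group $Q_8\times\ZZ/N$ admits a small CM module.
\end{Proposition}
\demo
Let $\iota$ be the unique involution in the group, and let $R=R_0\oplus I$ be the decomposition into its eigenspaces. The fixed ring $R_0$ is the integral closure of $S$ in an Abelian extension of degree prime to $p$. So $R_0$ is Cohen-Macaulay by \cite{RO}. Let $f\in S$ be the product of the primes that ramify in the $Q_8$-subextension.

By purity of the branch locus, that subextension is \'etale over $S_f$. So $\iota$ lies in no inertia group of $R_f$, and $I_f$ is an invertible $(R_0)_f$-module with trivial square. The class $\xi=[I_f]-1$ in $K_0((R_0)_f)$ is nilpotent and satisfies $\xi^2=-2\xi$, so it is torsion. Stably free modules of large rank are free. Hence $R_f^{\oplus m}$ is $(R_0)_f$-free for some $m>0$. Let $M$ be the $R_0$-span of a basis. For some $c$ we have $f^cRM\subseteq M$, so $M$ is a small CM module over the ring $R_0+f^cR$.

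The inertia group of a height one prime of $R$ containing $f$ has even order, so it contains $\iota$. Therefore $I\subseteq\sqrt{fR}$. For a large power $q$ of $p$, the map $a\mapsto a^q$ is then a finite injection $R\to R_0+f^cR$. Through this map, $M$ is a small CM module over $R$.
\QED

\end{document}
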